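# One dartboard detects selfdecomposability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzén, Steif and Wästlund proved that if a random vector $X$ is selfdecomposable, then $d\mapsto\sup_a Ef(a+dX)$ is nonincreasing for every payoff function $f$. They asked whether the converse holds. We prove that it holds with a single payoff function, chosen independently of $X$. In every dimension there is a smooth $f\ge0$, vanishing at infinity, for which this monotonicity is equivalent to selfdecomposability of $X$. In fact a Baire generic $f$ has this property. No Hölder function with polynomial decay has it, and no indicator function has it. We also characterize, under a condition at infinity, the payoffs for which standing closer is always better, and we answer the remaining questions of their paper.

## 1. Introduction

We use the terminology of [2]. A *dart* is a random vector $X$ in $\mathbb R^n$. A *payoff function* is a Borel function $f:\mathbb R^n\to\mathbb R$ that is bounded above. The best expected score from distance $d>0$ is
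$$g_{X,f}(d)=\sup_{a\in\mathbb R^n}Ef(a+dX).$$
The pair $(X,f)$ is *reasonable* if $g_{X,f}$ is nonincreasing. A dart is reasonable if it forms a reasonable pair with every payoff function. A payoff function is reasonable if it forms a reasonable pair with every dart.

Write $X\mid Y$ if $Y$ has the law of $X+Z$ for some $Z$ independent of $X$. The dart $X$ is *selfdecomposable* if $X\mid tX$ for all $t>1$.

### Previously known results

The main theorem of Franzén, Steif and Wästlund [2, Theorem 1.7] states that if $t>1$ and $X\mid tX$, then every payoff function $f$ satisfies
$$g_{X,f}(td)\le g_{X,f}(d)\qquad\text{for all }d>0. \tag{1}$$
Thus selfdecomposable darts are reasonable. They also proved several partial converses. For example, a nondegenerate dart is not reasonable if it has an atom, has compact support, or is one-dimensional with an entire characteristic function that has a zero. They closed with nine questions, which we number 1–9 in the order of the arXiv version. Question 6 asks for a reasonable dart that is not selfdecomposable. I know of no later work on these questions.

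An older result, not used in [2], gives more. The convolution divisibility criterion of Strassen [4] says, in the form needed here, that $X\mid Y$ if
$$E\psi(Y)\le\sup_aE\psi(a+X)\quad\text{for all bounded continuous }\psi .$$
A related criterion is due to Boll [1], and Torgersen [5] proved quantitative versions of both. Taking $Y=tX$ shows that reasonable darts are selfdecomposable. I therefore regard the converse *quantified over all payoff functions* as classical. In that converse, the payoff function that exposes a non-selfdecomposable dart depends on the dart.

### New results

**Definition.** A payoff function $f$ on $\mathbb R^n$ is *universal* if, for every dart $X$ in $\mathbb R^n$ and every $t>1$, condition (1) is equivalent to $X\mid tX$.

Let $C_0$ be the space of continuous real functions on $\mathbb R^n$ vanishing at infinity, with the supremum norm $\|\cdot\|$. Let $C_0^\infty$ be the Fréchet space of smooth functions with $\partial^\alpha f\in C_0$ for every multi-index $\alpha$, with the seminorms $\|\partial^\alpha f\|$.

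**Theorem 1.** *Let $n\ge1$, and let $\mathcal B$ be $C_0$, or $C_0^\infty$, or the cone of nonnegative functions in either space. The universal payoff functions contain a dense $G_\delta$ subset of $\mathcal B$.*

*In particular, there is one smooth $f:\mathbb R^n\to[0,1]$, vanishing at infinity, such that for every dart $X$,*
$$(X,f)\text{ is reasonable}\iff X\text{ is selfdecomposable}\iff X\text{ is reasonable}.$$

No moment, density or continuity assumption is made on $X$. The next result shows that two natural strengthenings of Theorem 1 are false.

**Theorem 2.**

*(a) Let $f_1,\dots,f_k$ be Hölder continuous on $\mathbb R^n$ and $O(|x|^{-\alpha})$ at infinity for some $\alpha>0$. Then some non-selfdecomposable dart forms a reasonable pair with every $f_j$. In particular, no smooth compactly supported function is universal.*

*(b) There is a non-selfdecomposable dart $X$ such that $(X,\mathbf 1_A)$ is reasonable for every Borel set $A$.*

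For the dual problem, call $f$ *weakly unimodal about $c$* if $r\mapsto f(c+rx)$ is nonincreasing on $[0,\infty)$ for every $x$. Such payoff functions are reasonable [2, Section 10]. We prove a converse.

**Theorem 3.** *Let $f$ be an upper semicontinuous payoff function with $\limsup_{|x|\to\infty}f(x)<\sup f$. The following are equivalent:*

1. *$f$ is reasonable.*
2. *$(X,f)$ is reasonable for every finitely supported dart $X$.*
3. *$f$ is weakly unimodal about some point.*

Section 6 shows that the condition at infinity cannot be dropped, and records the answers to all nine questions of [2].

## 2. Preliminaries

Write $B(x,r)$ for the closed ball. We often use the bound $|g_{X,f}-g_{X,F}|\le\|f-F\|$. For a dart $X$ put
$$Q(r)=\max_xP(X\in B(x,r)),\qquad p(X)=\max_xP(X=x).$$
By tightness and the upper semicontinuity of $(x,r)\mapsto P(X\in B(x,r))$, these maxima exist and $Q(r)\downarrow p(X)$ as $r\downarrow0$. Hence
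$$\kappa_L(X):=P(|X|\le L)-Q(1/L)\longrightarrow1-p(X)\qquad(L\to\infty). \tag{2}$$

Fix a countable set $\Psi$ of smooth compactly supported functions with values in $[0,1]$ that is dense in $\{\psi\in C_0:0\le\psi\le1\}$. The next lemma is a version of Strassen's criterion. We include the standard separation proof.

**Lemma 4.** *If $g_{X,\psi}(t)\le g_{X,\psi}(1)$ for all $\psi\in\Psi$, then $X\mid tX$.*

*Proof.* By density and homogeneity, the inequality holds for all nonnegative $\psi\in C_0$. Let $\mu$ and $\mu_t$ be the laws of $X$ and $tX$. In the dual of $C_0$, consider
$$\mathcal K=\{\mu*\nu-\sigma:\ \nu\text{ a subprobability measure},\ \sigma\text{ a finite nonnegative measure}\}.$$
The map $\nu\mapsto\mu*\nu$ is weak-star continuous. So in the weak-star topology $\mathcal K$ is the sum of a compact convex set and a closed convex cone, and is therefore closed and convex.

If $\mu_t\notin\mathcal K$, some $\psi\in C_0$ satisfies $\int\psi\,d\mu_t>\sup_{\eta\in\mathcal K}\int\psi\,d\eta$. Finiteness of the supremum forces $\psi\ge0$. Taking $\nu=\delta_a$ and $\sigma=0$ gives $E\psi(tX)>g_{X,\psi}(1)$, a contradiction.

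Thus $\mu_t=\mu*\nu-\sigma$. Comparing total masses shows that $\sigma=0$ and that $\nu$ is a probability measure. ∎

## 3. Proof of Theorem 1

We want to place a low, dilated copy of each $\psi\in\Psi$ on one board. The difficulty is that the player may ignore this copy and aim a highly concentrated part of the dart at a higher part of the board. Even for darts without atoms, $Q(r)$ can tend to zero arbitrarily slowly.

We overcome this by adding many widely separated rings to the board. Together with (1), the rings force a bound on $Q$ that is uniform in the dart.

Let $\psi\in\Psi$ and let $L\ge2$ be an integer. Say that $f\in C_0$ has *property $\mathcal P(\psi,L)$* if $\sup f>0$ and the following holds. Whenever a dart $X$ and a number $t\in(1,L]$ satisfy (1) and
$$P(|X|\le L)\ge\tfrac34,\qquad\kappa_L(X)\ge\tfrac1L, \tag{3}$$
we have
$$p(X)\le\frac1L
\quad\text{and}\quad
g_{X,\psi}(t)-g_{X,\psi}(1)\le\frac{4\|f\|}{\sup f}\Big(1-\kappa_L(X)+\frac1L\Big). \tag{4}$$
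This property is invariant under the maps
$$f\mapsto cf(\lambda\,\cdot+b),\qquad c,\lambda>0,\ b\in\mathbb R^n, \tag{5}$$
since they preserve both condition (1) and the ratio $\|f\|/\sup f$.

**Proposition 5.** *Fix $\psi$ and $L$. Let $u$ be smooth and supported in $B(0,1)$, with $u(0)=\max u=1$. For every $h\in(0,1/L]$ there are $\varepsilon>0$ and a smooth compactly supported $w\ge0$ such that every $f\in C_0$ with*
$$\|f-(u+hw)\|<\varepsilon$$
*has property $\mathcal P(\psi,L)$. For each $\alpha$, the norm $\|\partial^\alpha w\|$ is bounded independently of $h$.*

*Proof.* **Construction.** Put
$$C=\|u\|\ge1,\quad K=3L^2,\quad\varepsilon=\frac{h^2}{12L},\quad M=\Big\lceil\frac{3C}{\varepsilon}\Big\rceil,\quad N=2M+4.$$
Choose $\Lambda$ so large that
$$\log\Lambda\ge2\varepsilon^{-2}\log(12KL)\qquad\text{and}\qquad u\ge1-\varepsilon\ \text{ on }B(0,1/\Lambda). \tag{6}$$
In particular $\Lambda>12KL$. Put $R=2K\Lambda^N$ and $S=R\Lambda^{M+3}$.

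Fix a smooth $\chi:\mathbb R^n\to[0,1]$, depending only on $L$, that equals $1$ on $\{1\le|y|\le K\}$ and is supported in $\{1/2\le|y|\le2K\}$. Choose an integer $J>N$ with $S\cdot\operatorname{supp}\psi\subset B(0,\Lambda^J)$, and a point $y_0$ with $|y_0|=2\Lambda^J$. Define
$$w_0(y)=\sum_{j=1}^N\chi(y/\Lambda^j),\qquad w(y)=w_0(y)+\psi\Big(\frac{y-y_0}{S}\Big),\qquad F=u+hw.$$

The summands of $w$ are supported in distinct annuli of the form $\{\Lambda^j/2\le|y|\le2K\Lambda^j\}$ with $j\ge1$. These annuli are disjoint from each other and from $B(0,1)$. Hence $0\le w\le1$ and
$$\|\partial^\alpha w\|\le\max(\|\partial^\alpha\chi\|,\|\partial^\alpha\psi\|).$$
Moreover,
$$y\in B(0,1),\ y'\in\operatorname{supp}w\quad\Longrightarrow\quad|y-y'|\in\Gamma:=\bigcup_{j\in\mathbb Z}\big[\Lambda^j/4,\ 3K\Lambda^j\big]. \tag{7}$$

Now let $\|f-F\|<\varepsilon$. Since $\max F=1$, we have $\sup f>0$. Let $X$ and $t\in(1,L]$ satisfy (1) and (3). We write $\kappa=\kappa_L(X)$ and abbreviate $g_{X,f}$ to $g_f$, and similarly for other payoffs.

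**Step 1: an upper bound on the score.** We claim that
$$g_F(d)\le\max\{Q(\Lambda/d),h\}+3\varepsilon\qquad\text{for all }d>0. \tag{8}$$

Let $\mathcal D=\{dt^{-m}:m\in\mathbb Z_{\ge0},\ t^m<\Lambda\}$. This finite subset of $(d/\Lambda,d]$ has at least $\log\Lambda/\log t$ elements.

For any $r>0$, the set $r\mathcal D$ meets at most two of the intervals forming $\Gamma$, because $\Lambda>12K$. Each of these contains at most $1+\log(12K)/\log t$ points of $r\mathcal D$. So the proportion of $s\in\mathcal D$ with $sr\in\Gamma$ is at most
$$\frac{2\log(12Kt)}{\log\Lambda}\le\varepsilon^2.$$
For $r=0$ this proportion is zero.

Let $X'$ be an independent copy of $X$. Taking $r=|X-X'|$ and averaging, we find a deterministic $s\in\mathcal D$ with
$$P(s|X-X'|\in\Gamma)\le\varepsilon^2.$$
For any aiming point $a$, put
$$\beta_0=P(a+sX\in B(0,1)),\qquad\beta_1=P(a+sX\in\operatorname{supp}w).$$
By (7) and independence, $\beta_0\beta_1\le\varepsilon^2$, so one of these two numbers is at most $\varepsilon$. Also $\beta_0\le Q(1/s)\le Q(\Lambda/d)$. Therefore
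$$EF(a+sX)\le\beta_0+h\beta_1\le\max\{Q(\Lambda/d),h\}+\varepsilon.$$
Iterating (1) gives $g_f(d)\le g_f(s)$, so $g_F(d)\le g_F(s)+2\varepsilon$. This proves (8).

**Step 2: aiming a concentrated part of the dart at the origin.** For $i\in\mathbb Z$, put $q_i=Q(\Lambda^{-i})$ and choose $x_i$ with $P(X\in B(x_i,\Lambda^{-i}))=q_i$. The sequence $(q_i)$ is nonincreasing. Call $i$ *good* if
$$q_{i-3}-q_i\le\varepsilon/C.$$
Since $\sum_{i\in\mathbb Z}(q_{i-3}-q_i)\le3$, any $M+1$ consecutive integers include a good one.

We claim that if $i$ is good, $k$ is an integer with $2\le i+k\le N+1$, and $D\in[\Lambda^k,\Lambda^{k+1})$, then
$$q_i+hP(D\le|X-x_i|\le KD)\le\max\{q_i,h\}+6\varepsilon. \tag{9}$$

Put $j=i+k-1\in\{1,\dots,N\}$ and $d=\Lambda^j/D\in(\Lambda^{i-2},\Lambda^{i-1}]$. From distance $d$, aim at $-dx_i$, so that the dart lands at $Y=d(X-x_i)$.

If $|X-x_i|\le\Lambda^{-i}$, then $u(Y)\ge1-\varepsilon$ by (6). If $|X-x_i|>\Lambda^{2-i}$, then $u(Y)=0$. The remaining event has probability at most $q_{i-2}-q_i\le\varepsilon/C$, and $u\ge-C$ everywhere. Thus $Eu(Y)\ge q_i-2\varepsilon$.

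Also $w(Y)=1$ whenever $D\le|X-x_i|\le KD$. Hence
$$g_F(d)\ge q_i-2\varepsilon+hP(D\le|X-x_i|\le KD).$$
On the other hand, $Q(\Lambda/d)\le q_{i-3}\le q_i+\varepsilon$. Now (8) gives (9).

**Step 3: a uniform concentration bound.** We claim that
$$q_{M+3}\le h\Big(1-\kappa+\frac1{2L}\Big). \tag{10}$$

Choose a good $i\in\{3,\dots,M+3\}$. Since $q_{M+3}\le q_i$, it suffices to prove the bound for $q_i$. Put
$$D=\begin{cases}1/L,&|x_i|\le2L,\\ |x_i|/2,&|x_i|>2L.\end{cases}$$
In both cases
$$P(D\le|X-x_i|\le KD)\ge\kappa. \tag{11}$$
Indeed, in the first case $KD=3L$, so the event contains $\{|X|\le L\}\setminus\{|X-x_i|\le1/L\}$. In the second case it contains $\{|X|\le L\}$.

Define the integer $k$ by $D\in[\Lambda^k,\Lambda^{k+1})$. Since $D\ge1/L>1/\Lambda$, we have $k\ge-1$.

*Case 1: $k\le M+2$.* Then $2\le i+k\le2M+5=N+1$, so (9) and (11) give
$$q_i+h\kappa\le\max\{q_i,h\}+6\varepsilon.$$
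Since $h\kappa\ge h/L>6\varepsilon$, this forces $q_i<h$. Hence $q_i\le h(1-\kappa)+6\varepsilon$, which implies (10).

*Case 2: $k\ge M+3$.* Here $|x_i|=2D$, so the concentrated part lies far from the bulk of the dart. We apply (9) at a coarser scale, at which the bulk is aimed at the origin.

Choose a good $l\in\{2-k,\dots,M+2-k\}$. Then $l\le-1$, so $\Lambda^{-l}>L$ and $q_l\ge3/4>h$. The balls $B(x_l,\Lambda^{-l})$ and $B(0,L)$ each have probability at least $3/4$, so they intersect. Consequently
$$|x_l|\le2\Lambda^{-l}\le2\Lambda^{k-2}\le D/2.$$
Also $\Lambda^{-i}\le D/2$. It follows that
$$B(x_i,\Lambda^{-i})\subset\{x:D\le|x-x_l|\le3D\}.$$
Since $2\le l+k\le N+1$, we may apply (9) with $l$ in place of $i$. This gives $q_l+hq_i\le q_l+6\varepsilon$. Thus $q_i\le6\varepsilon/h=h/(2L)$, and (10) follows again.

By (10) and (3), $p(X)\le q_{M+3}\le h\le1/L$. This is the first assertion of (4).

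**Step 4: reading off the test function.** The function $v=u+hw_0$ is supported in $B(0,R)$, and $\|v\|\le C$. For $d\ge S$ and every $a$,
$$|Ev(a+dX)|\le CQ(R/S)=Cq_{M+3}.$$
Since $F(y)=v(y)+h\psi((y-y_0)/S)$, we get
$$|g_f(d)-h\,g_\psi(d/S)|\le Cq_{M+3}+\varepsilon\qquad(d\ge S).$$
By (1), $g_f(tS)\le g_f(S)$. Together with (10), this gives
$$g_\psi(t)-g_\psi(1)\le\frac{2Cq_{M+3}+2\varepsilon}{h}\le2C\Big(1-\kappa+\frac1L\Big).$$
Finally, $\|f\|\ge C-\varepsilon$, $\sup f\le1+\varepsilon$ and $\varepsilon<1/3$, so $C\le2\|f\|/\sup f$. This proves the second assertion of (4). ∎

*Proof of Theorem 1.* Let $O(\psi,L)$ be the interior, in $C_0$, of the set of functions with property $\mathcal P(\psi,L)$. Then $O(\psi,L)\cap\mathcal B$ is open in $\mathcal B$.

It is also dense. The smooth compactly supported members of $\mathcal B$ with positive maximum are dense in $\mathcal B$. Each of them can be normalized as in Proposition 5 by a map of the form (5), and these maps are homeomorphisms of $\mathcal B$ preserving $O(\psi,L)$. For a normalized $u$, the functions $u+hw$ belong to $O(\psi,L)\cap\mathcal B$ and converge to $u$ in $\mathcal B$ as $h\to0$.

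Since $\mathcal B$ is completely metrizable, Baire's theorem shows that
$$G=\mathcal B\cap\bigcap_{\psi\in\Psi,\ L\ge2}O(\psi,L)$$
is a dense $G_\delta$. We show that every $f\in G$ is universal.

If $X\mid tX$, then (1) holds by [2, Theorem 1.7].

Conversely, suppose that (1) holds. If $X$ is constant, then $X\mid tX$ trivially. Otherwise $p(X)<1$, so by (2) the conditions (3) and $t\le L$ hold for all large $L$. Hence (4) holds for all large $L$ and all $\psi\in\Psi$. Its first assertion gives $p(X)=0$. Then $\kappa_L(X)\to1$, and its second assertion gives $g_{X,\psi}(t)\le g_{X,\psi}(1)$ for every $\psi\in\Psi$. By Lemma 4, $X\mid tX$.

For the last statement, take a nonnegative universal $f\in C_0^\infty$, divide it by its maximum, and use [2, Theorem 1.7] once more. ∎

The proof also recovers the standard fact that a nondegenerate selfdecomposable law has no atoms. We use this in the next section.

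## 4. Proof of Theorem 2

Fix a unit vector $\mathbf e\in\mathbb R^n$. In both parts we construct a nondegenerate dart with an atom, which is therefore not selfdecomposable.

**(a)** Let $T$ have density $\rho(\tau)=\frac\lambda2e^{-\lambda|\tau|}$. Let $X$ be the mixture of $0$ and $e^T\mathbf e$ with weights $1-\delta$ and $\delta$. It suffices to show, for each $f=f_j$, that $(X,f)$ is reasonable for all sufficiently small $\delta,\lambda>0$. Decreasing $\alpha$ if necessary, we may assume that $f$ is $\alpha$-Hölder.

If $f\le0$, then $g_{X,f}\equiv0$, by aiming far away. So assume $m=\max f>0$. Take $\delta$ with $2\delta\|f\|<m/4$. Then
$$|Ef(a+dX)-f(a)|<m/4\qquad\text{for all }a,d.$$
The supremum defining $g_{X,f}(d)$ can therefore be restricted to the compact set $A=\{f\ge m/2\}$. So it is enough to prove that
$$H_a(s)=Ef(a+e^{s+T}\mathbf e)$$
is nonincreasing in $s\in\mathbb R$ for every $a\in A$.

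Write
$$f(a+e^\tau\mathbf e)=f(a)\mathbf 1_{\{\tau<0\}}+r_a(\tau).$$
Hölder continuity for $\tau<0$, and decay for $\tau\ge0$, give $|r_a(\tau)|\le C'e^{-\alpha|\tau|}$ for all $a\in A$, with $C'$ depending only on $f$ and $\alpha$. We have
$$H_a(s)=f(a)P(T<-s)+\int r_a(\tau)\rho(\tau-s)\,d\tau.$$
The density $\rho$ is Lipschitz, and $|\rho'(\tau-s)|\le\lambda e^{\lambda|\tau|}\rho(s)$ for $\tau\ne s$. Thus, for $\lambda\le\alpha/2$,
$$H_a'(s)=-f(a)\rho(s)-\int r_a(\tau)\rho'(\tau-s)\,d\tau\le\rho(s)\Big(-\frac m2+\frac{4C'\lambda}{\alpha}\Big).$$
This is negative for all $s$ and all $a\in A$ once $\lambda$ is small.

**(b)** Let $Y=W\mathbf e$, where $W$ is exponential with mean $1$. Then $Y$ is selfdecomposable, because for $t>1$
$$\frac{1-i\xi}{1-it\xi}=\frac1t+\Big(1-\frac1t\Big)\frac1{1-it\xi}$$
is a characteristic function. Let $X$ be the equal mixture of $0$ and $Y$. We claim that for every nonempty Borel set $A$,
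$$g_{X,\mathbf 1_A}(d)=\tfrac12+\tfrac12g_{Y,\mathbf 1_A}(d). \tag{12}$$
This proves (b), since the right side is nonincreasing and the empty set is trivial.

The inequality $\le$ in (12) is clear. For $\ge$, it suffices to show that the supremum defining $g_{Y,\mathbf 1_A}(d)$ can be restricted to aiming points in $A$. This is trivial if the supremum is zero.

Otherwise, take any $a$ with $P(a+dY\in A)>0$. Put $I=\{s\ge0:a+s\mathbf e\in A\}$ and $r=\inf I$, and choose $s_k\in I$ with $s_k\to r$. Then $a+s_k\mathbf e\in A$, and
$$P(a+s_k\mathbf e+dY\in A)=\frac1d\int_{I\cap[s_k,\infty)}e^{-(s-s_k)/d}\,ds\longrightarrow e^{r/d}P(a+dY\in A).$$
Since $r\ge0$, the claim follows. ∎

## 5. Proof of Theorem 3

The implication $3\Rightarrow1$ is from [2]. It follows by applying $f(c+r(y-c))\ge f(y)$, for $0<r<1$, with $y=a+dX$. The implication $1\Rightarrow2$ is trivial.

Assume statement 2. The hypotheses imply that $f$ attains its maximum and that the set of maximizers is compact. After translating and subtracting a constant, we have $f\le0=f(0)$. Put $Z=\{f=0\}$, and choose $R$ with $Z\subset B(0,R)$. Fix $\theta\in(0,1)$.

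**Step 1.** *There is a probability measure $\nu$ on $Z$ with*
$$f(x)\le\int f(a+\theta x)\,\nu(da)\qquad\text{for all }x. \tag{13}$$

Let $A\subset\mathbb R^n$ be finite and nonempty, and let $\delta>0$. The convex hull of the vectors
$$\big(f(a+\theta x)-f(x)\big)_{x\in A},\qquad a\in\mathbb R^n,$$
must meet $(-\delta,\infty)^A$. Otherwise, separation gives a probability vector $(\pi_x)_{x\in A}$ with $\sum_x\pi_x(f(a+\theta x)-f(x))\le-\delta$ for all $a$. A dart with law $\pi$ would then satisfy $g_{X,f}(\theta)\le g_{X,f}(1)-\delta$, contrary to statement 2.

Choose $\gamma>0$ with $\limsup_{|x|\to\infty}f(x)\le-\gamma$. Extend each function $a\mapsto f(a+\theta x)$ to the one-point compactification of $\mathbb R^n$ by the value $-\gamma$ at infinity. These extensions are upper semicontinuous. So, in the compact space of probability measures on the compactification, the sets
$$\Big\{\nu:\int f(a+\theta x)\,\nu(da)\ge f(x)-\delta\Big\},\qquad x\in\mathbb R^n,\ \delta>0,$$
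are closed. By the previous paragraph they have the finite intersection property. Any $\nu$ in their intersection satisfies (13), and taking $x=0$ shows that $\nu(Z)=1$.

**Step 2.** *The support of $\nu$ lies in $(1-\theta)Z$.*

For $z\in Z$, inequality (13) shows that the closed set $Z-\theta z$ has full $\nu$-measure. Thus each $a\in\operatorname{supp}\nu$ satisfies $a+\theta Z\subset Z$. Iterating from $0\in Z$ and passing to the limit gives $a/(1-\theta)\in Z$.

Consequently there is a $Z$-valued random vector $U_\theta$ with
$$f(x)\le Ef(\theta x+(1-\theta)U_\theta)\qquad\text{for all }x.$$

**Step 3.** Iterating this inequality with independent copies $U_{\theta,j}$ gives $f(x)\le Ef(V_{\theta,m})$, where
$$V_{\theta,m}=\theta^mx+(1-\theta)\sum_{j=0}^{m-1}\theta^jU_{\theta,j}.$$
With $c_\theta=EU_\theta\in B(0,R)$, we have
$$EV_{\theta,m}=\theta^mx+(1-\theta^m)c_\theta,\qquad E|V_{\theta,m}-EV_{\theta,m}|^2\le\frac{(1-\theta)^2R^2}{1-\theta^2}\le(1-\theta)R^2.$$

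Choose $\theta_k\uparrow1$ such that $c_{\theta_k}$ converges to a point $c$. Given $r\in(0,1)$, choose integers $m_k$ with $\theta_k^{m_k}\to r$. Then $V_{\theta_k,m_k}\to c+r(x-c)$ in probability. Since $f$ is upper semicontinuous and bounded above,
$$f(x)\le f(c+r(x-c))\qquad\text{for all }x\text{ and }0<r<1.$$
Upper semicontinuity extends this to $r=0$. Hence $f$ is weakly unimodal about $c$. ∎

## 6. The questions of Franzén, Steif and Wästlund

Questions 1 and 2 ask whether restricting to bounded or to continuous payoffs enlarges the class of reasonable darts. Questions 6–9 ask for reasonable darts that are not selfdecomposable, not unimodal, not infinitely divisible, or not absolutely continuous. (Questions 7 and 9 concern darts on $\mathbb R$, nondegenerate in the latter case.)

All six have negative answers, already by the classical Lemma 4. Here we use that selfdecomposable laws are infinitely divisible, and that on $\mathbb R$ they are unimodal and, if nondegenerate, absolutely continuous [3]. The following examples on $\mathbb R$ settle the other three questions.

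### Question 3: independent sums

*For independent $X$ and $Y$, the pairs $(X,f)$ and $(Y,f)$ can be reasonable while $(X+Y,f)$ is not.*

Let $f(x)=\min(\cos x,0)$, and let $X,Y$ be independent and uniform on $\{0,1\}$. Any two points of a circle lie in a closed semicircle, so $g_{X,f}=g_{Y,f}\equiv0$.

Among $a$, $a+2\pi/3$ and $a+4\pi/3$, one point has cosine at most $-1/2$. Hence
$$g_{X+Y,f}(2\pi/3)\le-\tfrac18<0=g_{X+Y,f}(2\pi).$$

### Question 4: other reasonable payoffs

*There is a reasonable continuous $f:\mathbb R\to[0,1]$ that is not weakly unimodal about any point, and is not close to its supremum on long intervals.*

Let $(t_k)$ list the rationals greater than $1$, each infinitely often. Put $f_1(x)=\max(1-|x|,0)$ and
$$f_{k+1}(x)=f_k(x)+f_k(t_k(x-b_k)),$$
where $b_k$ places the support of the second term at least one unit to the right of that of the first. The increasing limit $f$ is a locally finite sum of infinitely many disjoint tents, each of height $1$ and base at most $2$. So $f$ is not weakly unimodal about any point, and it has a zero in every closed interval of length $2$.

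Let $X$ be any dart and let $t>1$ be rational. Whenever $t_k=t$, we have $f\ge f_k(t(\cdot-b_k))$, and so $g_{X,f}(d)\ge g_{X,f_k}(td)$. Letting $k\to\infty$ along these indices, monotone convergence gives $g_{X,f}(d)\ge g_{X,f}(td)$. The function $g_{X,f}$ is a supremum of continuous functions, hence lower semicontinuous, so this inequality extends to all real $t>1$. Thus $f$ is reasonable.

### Question 5: weak limits

*For a fixed bounded continuous $f$, reasonableness of $(X,f)$ need not be preserved under convergence in distribution.*

We first construct a continuous $s:\mathbb R\to[0,1]$ with $\int s\le1/2$ such that every finite set has a translate inside $\{s=1\}$.

For $m\ge1$, take a dense open set $U_m$ of measure at most $2^{-m-1}$. For each $(x_1,\dots,x_m)\in[-m,m]^m$, the intersection $\bigcap_i(U_m-x_i)$ is nonempty. So one translation moves this tuple, and all nearby tuples, into a compact subset of $U_m$. By compactness of the cube, a single compact set $K_m\subset U_m$ contains a translate of every such tuple.

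Choose a continuous $s_m$ with values in $[0,1]$ and compact support in $U_m$, equal to $1$ on $K_m$. Translate these functions so that their supports are disjoint and tend to infinity, and let $s$ be their sum.

Now put $f(x)=\cos x+(1-\cos x)s(x)$. Every finitely supported dart $Y$ has $g_{Y,f}\equiv1$, so $(Y,f)$ is reasonable. Let $X$ be uniform on $[0,1]$, which is a limit in distribution of such darts. Since $\cos x\le f(x)\le\cos x+2s(x)$,
$$g_{X,f}(2\pi)\le\frac1\pi\int s\le\frac1{2\pi}<\frac2{3\pi}=g_{X,\cos}(3\pi)\le g_{X,f}(3\pi).$$
Hence $(X,f)$ is not reasonable.
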